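\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\StabAut}{\operatorname{Aut}^{(\infty)}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Eig}{\mathfrak{Eig}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Rational eigenvalues by counting conjugates]{Rational eigenvalues from the stabilized automorphism group: a proof by counting conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espinoza and Jones-Baro proved that, among minimal systems with a non-trivial rational eigenvalue, the stabilized automorphism group determines all the rational eigenvalues.
We give a short, self-contained proof.
It writes a single centralizer as a wreath product in two ways, one for each system, and compares the two by counting the conjugates of one element.
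\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T)$ be a topological dynamical system, meaning a homeomorphism $T$ of a non-empty compact metric space $X$.
The homeomorphisms of $X$ that commute with $T$ form its \emph{automorphism group} $\Aut(T)$.
For subshifts, work on this group goes back to Hedlund \cite{Hedlund} and to Boyle, Lind, and Rudolph \cite{BLR}, and a recurring question is how much of the dynamics the abstract group remembers.

The question has proved more tractable for the \emph{stabilized automorphism group}
\[
    \StabAut(T) = \bigcup_{n\geq 1} \Aut(T^n)
\]
of Hartman, Kra, and Schmieding \cite{HKS}.
Schmieding \cite{Schmieding} showed that this group determines the entropy of a mixing shift of finite type up to a rational factor.
Jones-Baro \cite{Jones} showed that it determines the rational eigenvalues of torsion-free odometers and of Toeplitz subshifts over them.
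Espinoza and Jones-Baro then obtained the following general statement.

\begin{theorem}[{\cite[Theorem 1.1]{EJ}}] \label{theo:main}
Suppose that each of the minimal systems $(X,T)$ and $(Y,S)$ has a rational eigenvalue different from $1$, and that $\StabAut(T) \cong \StabAut(S)$ as abstract groups.
Then the two systems have the same rational eigenvalues.
\end{theorem}

Later, Cortez and Urria \cite{CU} used topological full groups to classify the stabilized automorphism groups of free exact odometers of finitely generated residually finite groups.
For general minimal systems, the only proof of Theorem \ref{theo:main} that we know of is the original one.
The purpose of this note is to give a simpler proof.
We also recover the companion result of \cite{EJ}, in which $M(T)$ denotes the set of $n \geq 1$ for which $T^n$ has a dense orbit.

\begin{theorem}[{\cite[Theorem 1.2]{EJ}}] \label{theo:small}
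Let $(X,T)$ and $(Y,S)$ be minimal systems with $\StabAut(T) \cong \StabAut(S)$.
If each of the groups $\bigcup_{n\in M(T)}\Aut(T^n)$ and $\bigcup_{n\in M(S)}\Aut(S^n)$ is abelian or virtually $\Z$, then the two systems have the same rational eigenvalues.
\end{theorem}

To compare the two proofs of Theorem \ref{theo:main}, identify $\StabAut(T)$ with $\StabAut(S)$.
The proof in \cite{EJ} studies the centralizer of a suitable power $T^N$.
Seen on $X$ this group is a wreath product, but seen on $Y$ it is at first only an increasing union of wreath products.
Two rigidity results are then needed.
One bounds the degrees of the symmetric groups in the union \cite[Proposition 4.11]{EJ}, and the other compares the degrees of two isomorphic wreath products \cite[Theorem 4.9]{EJ}.
Both rest on an analysis of normal subgroups, with separate cases in small degree for the second.

We make two changes.
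First, we use the centralizer of the \emph{pair} $T^N, S^N$.
This group is a wreath product on both sides (Section \ref{section:centralizers}), so no union appears.
Second, in these wreath products the coordinate group has a central element of infinite order, supplied by the transformation itself.
With such an element, the degrees can be compared by counting one conjugacy class (Section \ref{section:algebra}), and this count replaces both rigidity results.
Theorems \ref{theo:main} and \ref{theo:small} are deduced in Section \ref{section:recover}.

Several ingredients are not new.
The idea of reading eigenvalues from the degree of a wreath product and the choice of $N$ are taken from \cite{EJ}, as is the deduction of Theorem \ref{theo:small} from Theorem \ref{theo:main}.
The results of Section \ref{section:centralizers} are variants of \cite[Proposition 2.3]{Jones} and \cite[Propositions 3.1 and 3.11]{EJ}.
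Indeed, our centralizer is the first term of the union considered in \cite{EJ}, where it is decomposed only on $Y$.
The conjugacy classes of wreath products are classical \cite[Section 4.2]{JK}.
We prove everything that we need, and none of the cited results is used below.

\section{Background} \label{section:background}

A system $(X,T)$ is \emph{minimal} if all its orbits are dense.
In that case, $X$ is finite as soon as $T$ has a periodic point.
Given a group $\Lambda$ of homeomorphisms of $X$, a \emph{$\Lambda$-minimal set} is a non-empty closed $\Lambda$-invariant set that contains no smaller such set.
These sets exist by compactness and Zorn's lemma.
It is immediate from the definition that two of them are equal or disjoint, that they are permuted by any homeomorphism commuting with $\Lambda$, and that a continuous $\Lambda$-invariant function is constant on each of them.

A root of unity $\lambda$ is a \emph{rational eigenvalue} of $(X,T)$ if $f \circ T = \lambda f$ for some continuous $f \colon X \to \mathbb{C}$ that is not identically zero, called an \emph{eigenfunction}.
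As in \cite{EJ}, we write
\[
    \Eig(T) = \{ q \geq 1 : \text{$e^{2\pi i/q}$ is a rational eigenvalue of $(X,T)$} \}.
\]
Taking powers of eigenfunctions shows that $\Eig(T)$ is closed under divisors, and that a root of unity is an eigenvalue exactly when its order lies in $\Eig(T)$.
Thus, the conclusion of both theorems is that $\Eig(T) = \Eig(S)$.

\subsection{Algebraic background}

Let $\Sym(r)$ be the group of permutations of $\Omega_r = \{0,\dots,r-1\}$.
For a group $A$, the \emph{wreath product} $A \wr \Sym(r)$ is the semidirect product $A^r \rtimes \Sym(r)$ in which $\Sym(r)$ permutes the coordinates.
We call $r$ its \emph{degree}.
The subgroup $A^r$ is normal of index $r!$.
The conjugates of an element of $A^r$ are exactly the tuples obtained from it by conjugating each coordinate separately in $A$ and then permuting the coordinates.

If $A$ is a group of permutations of a non-empty set $E$, then $A \wr \Sym(r)$ is isomorphic to the group of permutations of $E \times \Omega_r$ of the form
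\begin{equation} \label{eq:wreath}
    (x,j) \mapsto (a_j x, \sigma(j)),
    \qquad a_0,\dots,a_{r-1} \in A,\quad \sigma \in \Sym(r).
\end{equation}

\section{Rational eigenvalues and centralizers} \label{section:centralizers}

Throughout this section, $(X,T)$ is an infinite minimal system and $\Lambda$ is a subgroup of $\Aut(T)$ that contains $T^N$ for some $N \geq 1$.
We fix a $\Lambda$-minimal set $E$.
Since $T^N E = E$, there is a least integer $r \geq 1$ with $T^r E = E$.
We relate $r$ first to the eigenvalues of $T$, and then to the centralizer $C(\Lambda)$ of $\Lambda$ in $\StabAut(T)$.

\begin{lemma} \label{lem:eigenvalues}
The $\Lambda$-minimal sets are $E, TE, \dots, T^{r-1}E$, and they form a clopen partition of $X$.
Moreover:
\begin{enumerate}
    \item $r \in \Eig(T)$.
    \item If $n \in \Eig(T)$ and $\Lambda$ is generated by $n$-th powers of elements of $\Aut(T)$, then $n$ divides $r$.
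\end{enumerate}
\end{lemma}
\begin{proof}
As $T$ commutes with $\Lambda$, the listed sets are $\Lambda$-minimal.
They are distinct by the choice of $r$, hence disjoint.
Their union is closed and $T$-invariant, so it is $X$.
It follows that they are clopen and that there are no other $\Lambda$-minimal sets.
The function equal to $e^{2\pi i j/r}$ on $T^jE$ is then an eigenfunction for $e^{2\pi i/r}$, which gives Item (1).

For Item (2), take an eigenfunction $f$ for $\lambda = e^{2\pi i/n}$, scaled to equal $1$ at some point.
Then $f(x)^n = 1$ on the orbit of that point, and thus on all of $X$.
If $g \in \Aut(T)$, then $(f \circ g)/f$ is continuous and $T$-invariant, so it is a constant $c$, and $c^n = 1$.
Hence, $f \circ g^n = c^n f = f$.
Therefore, $f$ is $\Lambda$-invariant, and so it is a non-zero constant on $E$.
Since $T^r E = E$ and $f \circ T^r = \lambda^r f$, we get $\lambda^r = 1$, that is, $n$ divides $r$.
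\end{proof}

\begin{proposition} \label{prop:centralizer}
There is a group $A$ with a central element of infinite order such that $C(\Lambda) \cong A \wr \Sym(r)$.
\end{proposition}
\begin{proof}
Let $A$ be the group of homeomorphisms of $E$ that commute with $g|_E$ for all $g \in \Lambda$.
The map $T^N|_E$ belongs to $A$ because $\Lambda \subseteq \Aut(T)$.
It is central in $A$ because $T^N \in \Lambda$, and it has infinite order because $T$ has no periodic points.

By Lemma \ref{lem:eigenvalues}, the map $(x,j) \mapsto T^j x$ is a homeomorphism from $E \times \Omega_r$ onto $X$.
In these coordinates, each $g \in \Lambda$ acts by $(x,j) \mapsto (gx,j)$, since it commutes with $T$.
An element of $C(\Lambda)$ permutes the $\Lambda$-minimal sets $E \times \{j\}$, so it has the form $(x,j) \mapsto (a_j x, \sigma(j))$ with $\sigma \in \Sym(r)$ and each $a_j$ a homeomorphism of $E$.
A map of this form commutes with $\Lambda$ if and only if every $a_j$ lies in $A$.
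In that case it commutes with $T^N$, and so it belongs to $\StabAut(T)$.
Thus, $C(\Lambda)$ consists precisely of the maps \eqref{eq:wreath}.
\end{proof}

\section{A key algebraic property of wreath products} \label{section:algebra}

In this section, we compare the degrees of two isomorphic wreath products.
We start with a lower bound on the size of certain conjugacy classes.

\begin{lemma} \label{lem:conjugates}
Let $B$ be a group and $s \geq 2$.
If $b \in B^s$ is not central in $B \wr \Sym(s)$, then $b$ has at least $s$ conjugates in $B \wr \Sym(s)$.
\end{lemma}
\begin{proof}
If $b = (c,\dots,c)$, then $c$ is not central in $B$, as otherwise $b$ would be central.
Replacing the first coordinate by a different conjugate of $c$ then gives a conjugate of $b$ whose coordinates are not all equal.
So we may assume that some value occurs in exactly $k$ coordinates of $b$, where $0 < k < s$.
By permuting the coordinates, we can make this value occupy any prescribed set of $k$ positions.
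This gives at least $\binom{s}{k} \geq s$ conjugates.
\end{proof}

\begin{proposition} \label{prop:degree}
Let $A$ and $B$ be groups, each with a central element of infinite order, and let $r,s \geq 2$.
If $A \wr \Sym(r) \cong B \wr \Sym(s)$, then $r = s$.
\end{proposition}
\begin{proof}
Let $\phi \colon A \wr \Sym(r) \to B \wr \Sym(s)$ be an isomorphism.
Take a central element $z \in A$ of infinite order and set $t = (z,1,\dots,1) \in A^r$.
As $z^{s!}$ is central and non-trivial, the element $t^{s!} = (z^{s!},1,\dots,1)$ has exactly $r$ conjugates.
Its image $\phi(t)^{s!}$ therefore has exactly $r \geq 2$ conjugates, and in particular it is not central.
This image lies in $B^s$, since $B^s$ is normal of index $s!$.
Lemma \ref{lem:conjugates} gives $r \geq s$, and $s \geq r$ follows by symmetry.
\end{proof}

\section{Recovering the rational eigenvalues} \label{section:recover}

Let $(X,T)$ and $(Y,S)$ be minimal systems with isomorphic stabilized automorphism groups.
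We use an isomorphism to identify both groups with a single group $G$, which then acts faithfully on $X$ and on $Y$.
Both $T$ and $S$ are elements of $G$, and $\Aut(T)$ and $\Aut(S)$ are their centralizers in $G$.

We first dispose of finite systems.
If $X$ or $Y$ is finite, then $G$ is finite.
Hence $T$ and $S$ have finite order and, by minimality, each system is a single cycle.
Since a power of each map is the identity, $G$ is the full symmetric group of $X$ and also of $Y$.
So $|X|! = |Y|!$, the two cycles have the same length, and $\Eig(T) = \Eig(S)$.
From now on, we assume that $X$ and $Y$ are infinite.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take any $n \in \Eig(T)$ and $m \in \Eig(S)$ with $n,m \geq 2$.
Such integers exist by hypothesis, so it suffices to show that $n \in \Eig(S)$ and $m \in \Eig(T)$.

Every element of $G$ commutes with a positive power of $T$ and with a positive power of $S$.
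Hence, there is $\ell \geq 1$ such that $S$ commutes with $T^\ell$ and $T$ commutes with $S^\ell$.
Both $T^\ell$ and $S^\ell$ then belong to $\Aut(T) \cap \Aut(S)$.
We set
\[
    N = \ell n m
    \qquad \text{and} \qquad
    \Lambda = \langle T^N, S^N \rangle \leq \Aut(T) \cap \Aut(S).
\]
The generators of $\Lambda$ are the $n$-th powers of $T^{\ell m}, S^{\ell m} \in \Aut(T)$, and also the $m$-th powers of $T^{\ell n}, S^{\ell n} \in \Aut(S)$.
We can therefore apply Lemma \ref{lem:eigenvalues} and Proposition \ref{prop:centralizer} to $\Lambda$ twice, once in $(X,T)$ and once in $(Y,S)$.
This gives two descriptions of the centralizer of $\Lambda$ in $G$:
\[
    A \wr \Sym(r) \cong C(\Lambda) \cong B \wr \Sym(s).
\]
Here $r \in \Eig(T)$ is a multiple of $n$, $s \in \Eig(S)$ is a multiple of $m$, and each of $A$ and $B$ has a central element of infinite order.
In particular $r,s \geq 2$, so $r = s$ by Proposition \ref{prop:degree}.
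Thus, $n$ divides $s \in \Eig(S)$ and $m$ divides $r \in \Eig(T)$.
We conclude that $n \in \Eig(S)$ and $m \in \Eig(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:small}]
By Theorem \ref{theo:main} and symmetry, we only need to exclude the case in which $\Eig(T) = \{1\}$ while $\Eig(S)$ contains some $m \geq 2$.
In this case, Lemma \ref{lem:eigenvalues} with $\Lambda = \langle T^N \rangle$ gives $r = 1$, so $T^N$ is minimal for every $N \geq 1$.
Hence, $G = \bigcup_{n \in M(T)} \Aut(T^n)$ is abelian or virtually $\Z$.
On the other hand, Lemma \ref{lem:eigenvalues} and Proposition \ref{prop:centralizer}, applied in $(Y,S)$ with $\Lambda = \langle S^m \rangle$, show that $G$ contains a copy of $\Z \wr \Sym(s)$ for some $s \geq m \geq 2$.
This group is non-abelian and contains $\Z^2$, which is a contradiction.
\end{proof}

\end{document}
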